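# Characteristic classes of non-abelian gerbes for every Lie group with finitely many components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginot and Stiénon proved that the Dixmier–Douady class of a *central* $G$-extension of Lie groupoids, with $G$ *compact* and *connected*, is a universal characteristic class. We remove these three hypotheses and treat all degrees. For every Lie group $G$ with finitely many components, we determine the real cohomology ring of the 2-group $[G\to\operatorname{Aut}G]$ in terms of the discrete group $\pi_0\operatorname{Aut}G$. We then express every real characteristic class of every $G$-extension through its monodromy and the curvature of a connection. The hypothesis on components cannot be dropped.

## 1. Introduction

A $G$-extension $E\to\Gamma$ of Lie groupoids determines a principal bundle over $\Gamma$ for the 2-group $\mathrm{AUT}(G)=[G\to\operatorname{Aut}G]$. It therefore has a characteristic map
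$$CC_E:H^*(B\mathrm{AUT}(G);\mathbb R)\to H^*(\Gamma;\mathbb R).$$
A Chern–Weil theory for $G$-gerbes should describe the source of this map and compute the map from geometric data.

### Previous results

* Behrend and Xu [BX] computed the Dixmier–Douady class of a central $S^1$-extension from a pseudo-connection. For abelian gerbes banded by a torus bundle, there is a Dixmier–Douady class with local coefficients; see [CFM, §8].
* Ginot and Stiénon [GS] defined a Dixmier–Douady class for central $G$-extensions when $G$ is connected with reductive Lie algebra. Their main theorem identifies it with a universal class of $[Z(G)\to1]$ when $G$ is also compact.
* Ginot and Xu [GX] computed the cohomology of $[G\to H]$ when the kernel is compact and the cokernel is either finite, or compact, connected and simply connected. For $\mathrm{AUT}(G)$ with $G$ compact they obtained a spectral sequence, which they studied for $\dim Z(G)\le3$.
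* Later work includes a Chern–Weil–Lecomte map for 2-bundles [HO] and the theory of adjusted connections [Wa]. The existence theorem in [Wa] concerns central, smoothly separable 2-groups. In general $\mathrm{AUT}(G)$ has neither property.

I know of no earlier description of the full ring and the full characteristic map for general $G$.

### Results

Lie groups are finite-dimensional. Call a crossed module $\mathcal G=[G\xrightarrow{\rho}H]$ **admissible** if $\pi_0G$ is finite and one of the following holds:

* **(a)** $\mathcal G=\mathrm{AUT}(G)$;
* **(b)** $\pi_0H$ is finite.

We do not assume that $\rho(G)$ is closed. Write $G_0$ for the identity component and $\varpi_k(-)=\pi_k(-)\otimes\mathbb R$. Define:

* $\Pi=\pi_0H$, which can be infinite in case (a);
* $T$, the maximal torus of the abelian group $\ker\rho$, and $\mathfrak t=\operatorname{Lie}T=\varpi_1T$;
* $W=\operatorname{coker}(\varpi_1G\to\varpi_1H)$;
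* $\mathfrak s$, a maximal compact semisimple subalgebra of $\mathfrak h/\rho(\mathfrak g)$, and $I=S(\mathfrak s^*)^{\mathfrak s}$.

The group $\Pi$ acts on $\mathfrak t$, $W$ and $I$; the last action is described in §3. Put
$$\mathfrak B=S(W^*)\otimes\Lambda(\mathfrak t^*)\otimes I,\qquad \deg W^*=\deg\mathfrak s^*=2,\quad\deg\mathfrak t^*=3 .$$
Let $X=B\mathcal G$ and $X'=B[G_0\to H]$, and let $b:X'\to B\Pi$ be the natural map. The map $X'\to X$ is an isomorphism on real cohomology (§6).

**Theorem A.** *Let $\mathcal G$ be admissible. There are classes*
$$\mathbf c\in H^2(X';W),\qquad \mathbf{dd}\in H^3(X';\mathfrak t),\qquad \mathbf p\in\prod_nH^n(X';(I^n)^*)$$
*such that*
$$\Phi:\bigoplus_{i+n=*}H^i(\Pi;\mathfrak B^n)\longrightarrow H^*(X';\mathbb R)\cong H^*(B\mathcal G;\mathbb R),\qquad \Phi(x)=\big\langle b^*x\cup e^{\mathbf c}e^{\mathbf{dd}}\mathbf p\big\rangle,$$
*is an isomorphism of graded rings. The brackets denote contraction of coefficients. The class $\mathbf{dd}$ descends to $H^3(B\mathcal G;\mathfrak t)$ and restricts to the Maurer–Cartan class on $B[T\to1]$. In case (a) all these classes are canonical.*

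A **$\mathcal G$-extension** is a $G$-extension $E\to\Gamma\rightrightarrows M$ together with a homomorphism $\psi:E\to H$ such that
$$\psi(g)=\rho(g),\qquad xgx^{-1}=\psi(x)\cdot g\qquad(g\in G,\ x\in E).$$
It defines the principal $\mathcal G$-bundle $\Gamma\xleftarrow{\sim}[M\times G\to E]\to\mathcal G$, and hence a characteristic map $CC_E$. In case (a), $\psi$ is conjugation, so a $\mathcal G$-extension is an arbitrary $G$-extension.

Put $\Gamma'=E/G_0$. Let $\operatorname{av}$ denote averaging of forms over the finite coverings $\Gamma'_p\to\Gamma_p$ of the nerves. If $G$ is connected, $\operatorname{av}$ is the identity.

**Theorem B.** *Let $\mathcal G$ be admissible and let $E$ be any $\mathcal G$-extension of any Lie groupoid $\Gamma$. Then $E$ has a connection in the sense of Definition 4. Its curvature consists of de Rham cocycles $\Omega\in Z^3(\Gamma';\mathfrak t)$ and $\beta\in Z^2(\Gamma';W)$. For every connection,*
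$$CC_E(\mathbf{dd})=[\operatorname{av}\Omega].$$
*More generally, for all $x\in H^*(\Pi;\mathfrak B)$,*
$$CC_E(\Phi(x))=\operatorname{av}\big\langle b_E^*x\cup e^{[\beta]}e^{[\Omega]}\,p(E)\big\rangle .$$
*Here $b_E:\Gamma'\to\Pi$ is induced by $\psi$, and $p(E)$ consists of ordinary Chern–Weil classes of the principal bundle defined in §3.*

Corollary 8 recovers the theorem of [GS]. Proposition 11 shows that no class $\mathbf{dd}$ exists for $G=\mathbb Z\times S^1$.

The construction in [GS] projects a connection form onto the centre of $\mathfrak g$. This fails in general for two reasons. For the Heisenberg group with centre $S^1$, we have $\mathfrak t\subset[\mathfrak g,\mathfrak g]$. For $G=S^1\times(\mathbb C\rtimes S^1)$, the automorphism $(z,(v,w))\mapsto(zw,(v,w))$ shows that $\mathfrak t$ has no invariant complement even in $\varpi_1G$. Our connections take values in a larger module, and we normalize them so that their curvature lies in $\mathfrak t$.

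## 2. Conventions and standard facts

Manifolds are Hausdorff and second countable. We use the following facts.

**(F1)** Let $A$ be a Lie group with finitely many components. Every compact subgroup lies in a maximal one $U$, all such $U$ are conjugate, and $A/U$ is a Euclidean space [H2, Ch. XV]. We have $\varpi_kA=0$ for even $k>0$. The ring $H^*(BA_0;\mathbb R)=S(\mathfrak u^*)^{\mathfrak u}$ is polynomial on generators dual to $\varpi_*BA_0$ [Du, FHT].

**(F2)** A connected normal Lie subgroup of a simply connected Lie group is closed and simply connected. If $\hat N$ is the closure of a connected Lie subgroup $N$ of a Lie group, then $[\hat{\mathfrak n},\hat{\mathfrak n}]\subset\mathfrak n$ [H2].

**(F3)** If $\pi_0G$ is finite, then $\operatorname{Aut}G$ is a Lie group acting smoothly on $G$ [H1]. A real algebraic group has finitely many components [Wh].

**(F4)** The realization $B[G\to H]$ of the nerve is a classifying space for the topological group $H/\!\!/G$ [BC, BS]. Thus there is a natural homotopy fibre sequence $BG\to BH\to B[G\to H]$.

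**(F5)** Hypercovers induce weak equivalences of realizations [DI, GS].

Let $Y_\bullet$ be a simplicial manifold with a locally constant multiplicative map $b:Y_1\to\Pi$. For a finite-dimensional real $\Pi$-module $V$, put
$$C^n(Y;V)=\bigoplus_{p+q=n}\Omega^q(Y_p;V),\qquad \delta=b_{01}\cdot d_0^*+\sum_{i\ge1}(-1)^id_i^*,\qquad D=d+(-1)^q\delta .$$
Here $b_{01}$ is the value of $b$ on the edge $01$. By the simplicial de Rham theorem, this complex computes the cohomology of the realization with local coefficients $V$. For a group or groupoid we use its nerve, written $N$.

Let $G_0$ act on the left of a manifold. A $V$-valued 1-form **has period** $\lambda:\pi_1G\to V$ if its pullback by every orbit map $g\mapsto gx$ is closed and has period homomorphism $\lambda$. A 2-cochain has period $\lambda$ if its component in $\Omega^1(Y_1;V)$ does. We use this for $Y_1=E$, and for $Y_1=H$ with the action through $\rho$.

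## 3. Lie-theoretic preparations

Let $P\to P'$ be a homomorphism of connected Lie groups with kernel $K$ and normal image. By (F2), $\pi_1(P/K)\to\pi_1P'$ is injective. Since $\varpi_2(P/K)=0$, the sequence
$$0\to\varpi_1K\to\varpi_1P\to\varpi_1P' \tag{1}$$
is exact. In particular, $\ker(\varpi_1G\to\varpi_1H)=\mathfrak t$.

**Lemma 1.** *If $\mathcal G$ is admissible, there are a Lie group $A$ with finitely many components and a homomorphism $r:H\to A$ such that:*

1. *$r(\mathfrak h)$ and $r\rho(\mathfrak g)$ are $\operatorname{Ad}(A)$-invariant, and $\ker(r|_{\mathfrak h})\subset\rho(\mathfrak g)$;*
2. *$\ker(\varpi_1G\to\varpi_1A)=\mathfrak t\oplus\mathfrak t'$ for a $\Pi$-submodule $\mathfrak t'$;*
3. *$\ker(\varpi_1H\to\varpi_1A)$ lies in the image of $\varpi_1G$.*

*Proof.* In case (b), take $A=H$, $r=\mathrm{id}$ and $\mathfrak t'=0$.

In case (a), let $r:\operatorname{Aut}G\to\operatorname{Aut}\mathfrak g$ be differentiation, and let $A$ be the normalizer of $r(\mathfrak h)$ in $\operatorname{Aut}\mathfrak g$. This is a real algebraic group. It contains $r(H)$ and normalizes $r\rho(\mathfrak g)=\operatorname{ad}\mathfrak g$. Put
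$$\Sigma=\pi_0G,\qquad C=Z(G_0)_0=(\ker r\rho)_0,\qquad C'=(\ker r)_0 .$$

We claim that $C'=\rho(C)$. Clearly $\rho(C)\subset C'$. Let $\varphi_t$ be a one-parameter subgroup of $C'$. It fixes $G_0$ pointwise, so $c_t(g)=\varphi_t(g)g^{-1}$ centralizes $G_0$ and depends only on $gG_0$. By continuity in $t$, it lies in $C$. The derivative of $c_t$ at $t=0$ is a 1-cocycle $\Sigma\to\mathfrak c$. Since $\Sigma$ is finite, this cocycle has the form $g\mapsto\xi-\operatorname{Ad}_g\xi$ with $\xi\in\mathfrak c$. Thus $\varphi_t$ and $\rho(\exp t\xi)$ are flows of the same vector field on $G$. This proves the claim and assertion 1.

Write $\mathfrak c=\mathfrak z\oplus\mathfrak c'$, where $\mathfrak z=\mathfrak c^\Sigma=\operatorname{Lie}Z(G)$ and $\mathfrak c'$ is the kernel of averaging over $\Sigma$. Both summands are $H$-invariant. Let $Q=\pi_1C\subset\mathfrak c$. Averaging preserves $Q\otimes\mathbb Q$, so
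$$\varpi_1C=\mathfrak t\oplus\mathfrak t',\qquad \mathfrak t'=(Q\cap\mathfrak c')\otimes\mathbb R .$$
Together with (1), this gives assertion 2.

Finally, $\rho\circ\exp:\mathfrak c'\to C'$ is the universal covering, and its kernel is
$$\pi_1C'=\{\xi\in\mathfrak c':\xi-\sigma\xi\in Q\text{ for all }\sigma\in\Sigma\}.$$
Summing over $\sigma$ gives $|\Sigma|\,\pi_1C'\subset Q\cap\mathfrak c'$. Hence $\mathfrak t'$ maps onto $\varpi_1C'$, and (1) gives assertion 3. ∎

### Coefficient modules

Put $L=\varpi_1G/\mathfrak t'$, so that $\mathfrak t\subset L$. Let $\ell:\pi_1G\to L$ be the natural map. A bar will denote reduction modulo $\mathfrak t$.

Let $L_G\subset L_H\subset\varpi_1A$ be the images of $\varpi_1G$ and $\varpi_1H$. Lemma 1 gives
$$L_G\cong L/\mathfrak t,\qquad L_H/L_G\cong W .$$
Choose a $\pi_0A$-invariant inner product on $\varpi_1A$. In case (a) there is a canonical choice. Indeed, $\varpi_1A$ is the centre of the Lie algebra of a maximal compact subgroup of $A\subset GL(\mathfrak g)$, and we use $-\operatorname{tr}(\xi\eta)$. Orthogonal projection onto $L_G$ and onto $L_H\cap L_G^\perp$ gives $\Pi$-equivariant maps
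$$P_L:\varpi_1A\to L/\mathfrak t,\qquad P_W:\varpi_1A\to W .$$

Since $\pi_0A$ is finite, $H^2(BA;V)=\operatorname{Hom}_{\pi_0A}(\pi_1A,V)$ for every real $\pi_0A$-module $V$. This isomorphism takes the periods, on loops in $A_0$, of the component of a cocycle in $\Omega^1(A;V)$.

Choose a cocycle $\kappa\in C^2(A;\varpi_1A)$ representing the natural map $\pi_1A\to\varpi_1A$. Its 1-form component $\nu$ is closed and $\delta\nu$ is exact. Integrating $\delta\nu$ over loops $(a(t),a')$ shows that the periods of $\nu$ are unchanged by right translation. Therefore the cocycles
$$\kappa_L=P_Lr^*\kappa\in C^2(H;L/\mathfrak t),\qquad \kappa_W=P_Wr^*\kappa\in C^2(H;W) \tag{2}$$
have periods $\bar\ell$ and $0$ respectively.

### An ordinary principal bundle

Let $\hat G$ and $\hat H$ be the closures of $r\rho(G_0)$ and $r(H_0)$ in $A$. Both are normal. Put $O=A/\hat G$ and $J=\hat H/\hat G$, and let $U\subset O$ be a maximal compact subgroup. Since $J$ is closed and normal in $O$, (F1) shows that $U\cap J$ is maximal compact in $J$. Let $S$ be the commutator subgroup of $U\cap J$.

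By Lemma 1 and (F2), the map
$$\mathfrak h/\rho(\mathfrak g)\to\operatorname{Lie}J \tag{3}$$
has abelian kernel, and its image is an ideal with abelian quotient. It therefore identifies Levi factors, and we may identify $\operatorname{Lie}S$ with $\mathfrak s$.

The algebra $\mathfrak u$ is the $U$-invariant direct sum of $\mathfrak s$ and its centralizer. This gives an action of $\pi_0O=\pi_0U$, hence of $\Pi$, on $I$. It also gives an equivariant inclusion of algebras $I\subset H^*(BO_0;\mathbb R)$. This inclusion defines classes
$$p_n\in\operatorname{Hom}_{\pi_0O}\big(I^n,H^n(BO_0;\mathbb R)\big)=H^n(BO;(I^n)^*).$$
Define $\mathbf p$ as the pullback of $(p_n)$ along $[G_0\to H]\to[1\to O]$.

For an extension $E$, the map $r\psi$ descends to a homomorphism $\Gamma'\to O$, that is, to an ordinary principal $O$-bundle over $\Gamma'$. Let $p(E)$ be the pullback of $(p_n)$ by this homomorphism. By construction, it is the pullback of $\mathbf p$ to $\Gamma'$. It is computed by classical simplicial Chern–Weil theory: reduce the structure group to $U$ over the realization, and evaluate the polynomials in $I$ on the curvature of a connection [Du].

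**Lemma 2.** *For $k\ge2$, the map $\varpi_kG\to\varpi_kH$ is injective, and $H\to O$ identifies its cokernel with $\varpi_kS\subset\varpi_kO$.*

*Proof.* For $k\ge2$, passing to universal covers makes $\varpi_k$ a functor of the Lie algebra. It vanishes on abelian Lie algebras. It is also exact. Indeed, by (F2) a short exact sequence of Lie algebras integrates to a fibration of groups, and by (F1) the long exact sequence breaks into short ones.

The map $\mathfrak g\to\mathfrak h$ has abelian kernel and its image is an ideal. So it is injective on $\varpi_k$, with cokernel $\varpi_k(\mathfrak h/\rho\mathfrak g)$. By the properties of (3), this cokernel is $\varpi_kJ=\varpi_kS$. It injects into $\varpi_kO$ because $J$ is normal. ∎

## 4. Connections

Let $\phi:E\to\Gamma'$ be the projection. Each $E_p\to\Gamma'_p$ is a fibre bundle with connected fibre $G_0^p$. A form or cochain is **basic** if it is pulled back by $\phi$. A form is basic exactly when it and its exterior derivative are horizontal.

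**Lemma 3.**

1. *If $a\in\Omega^1(E_p;V)$ is exact on each fibre and $da$ is basic, then $a=\phi^*\eta+dv$ for some $\eta$ and $v$.*
2. *If $\sigma\in C^2(E;V)$ has period $0$ and $D\sigma$ is basic, then $\sigma=\phi^*\sigma'+D\tau$ for some $\sigma'$ and $\tau$.*
3. *There is $\theta_0\in C^2(E;L)$ with period $\ell$ such that $D\theta_0$ is basic.*

*Proof.* 1. Over a trivializing open set, integrate $a$ along the fibres, starting from a local section. Patch the resulting functions with a partition of unity on the base. This gives $v$ with $a-dv$ horizontal. Since $da$ is horizontal, $a-dv$ is basic.

2. The component of $\sigma$ on $E_0=M$ is automatically basic. Hence its component $a\in\Omega^1(E_1;V)$ has $da$ basic, and part 1 gives $a=\phi^*\eta+dv$. The components of $\sigma-Dv$ on $E_0$ and $E_1$ are now basic. Since $D\sigma$ is basic, the remaining function on $E_2$ has basic differential. So it is basic too.

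3. Let $K\subset G_0$ be maximal compact. Choose a connection on the principal $K$-bundle $E\to K\backslash E$, and compose it with
$$\mathfrak k\to\mathfrak k/[\mathfrak k,\mathfrak k]=\varpi_1G\to L .$$
This gives a 1-form $a_0$ whose differential descends to a closed form on $K\backslash E$. The bundle $K\backslash E\to\Gamma'$ has contractible fibres, so this closed form is cohomologous to a form pulled back from $\Gamma'$. Subtracting from $a_0$ a 1-form pulled back from $K\backslash E$, we obtain $a$ with $da$ basic. The correction vanishes on $K$-orbits, so $a$ has period $\ell$.

We have $(g_1x_1)(g_2x_2)=g_1(\psi(x_1)\cdot g_2)x_1x_2$. The period of $\delta a$ on $(\gamma_1,\gamma_2)\in\pi_1(G_0^2)$ is therefore
$$b_{01}\ell(\gamma_2)-\ell(\gamma_1+b_{01}\gamma_2)+\ell(\gamma_1)=0 .$$
Also $d\delta a=\delta da$ is basic. By part 1, $\delta a=\phi^*\eta+dv$. Then $d\delta v=-\phi^*\delta\eta$, so $\delta v$ is basic. Put $\theta_0=a+v$. Its differential $D\theta_0=da-\phi^*\eta+\delta v$ is basic. ∎

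**Definition 4.** A **connection** on $E$ is a pair $\theta\in C^2(E;L)$, $\chi\in C^1(E;W)$ such that:

* $\theta$ has period $\ell$, and $\bar\theta=\psi^*\kappa_L$;
* $D\theta$ and $\psi^*\kappa_W-D\chi$ are basic.

Its **curvature** $(\Omega,\beta)$ is defined by
$$\phi^*\Omega=D\theta,\qquad\phi^*\beta=\psi^*\kappa_W-D\chi .$$
Both are cocycles, because $\phi^*$ is injective on cochains. The cocycle $\Omega$ takes values in $\mathfrak t$, because $D\kappa_L=0$.

**Proposition 5.** *Every $\mathcal G$-extension has a connection.*

*Proof.* By (2), the cochain $\bar\theta_0-\psi^*\kappa_L$ has period $0$ and basic differential. By Lemma 3 it equals $\phi^*\sigma+D\tau$. Lift $\sigma,\tau$ to $L$-valued cochains $\tilde\sigma,\tilde\tau$ by any linear section of $L\to L/\mathfrak t$. Then $\theta=\theta_0-\phi^*\tilde\sigma-D\tilde\tau$ has the required properties. To obtain $\chi$, apply Lemma 3 to $\psi^*\kappa_W$. ∎

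## 5. Universal cocycles and their comparison with curvature

Let $Y$ be the nerve of $[G_0\to H]$. A $p$-simplex consists of elements $h_{ij}\in H$ and $g_{ijk}\in G_0$, with increasing indices in $\{0,\dots,p\}$, such that
$$h_{ij}h_{jk}=\rho(g_{ijk})h_{ik},\qquad g_{ijk}g_{ikl}=(h_{ij}\cdot g_{jkl})\,g_{ijl}. \tag{4}$$
Let $Z$ be the nerve of $[M\times G_0\to E]$. A $p$-simplex consists of lifts $x_{ij}\in E$ of all the edges of a $p$-simplex of $N\Gamma'$. The characteristic map of $E\to\Gamma'$ is induced by
$$N\Gamma'\xleftarrow{\ q\ }Z\xrightarrow{\ f\ }Y,\qquad h_{ij}=\psi(x_{ij}),\quad x_{ij}x_{jk}=g_{ijk}x_{ik},$$
where $q$ is a hypercover.

The equations $g_{ijk}=1$ define simplicial submanifolds $Y^0=NH\subset Y$ and $Z^0=NE\subset Z$. The consecutive edges and the elements $g_{i,i+1,j}$ are free coordinates. Thus
$$Y_p\cong Y^0_p\times G_0^{p(p-1)/2},\qquad Z_p\cong Z^0_p\times G_0^{p(p-1)/2}. \tag{5}$$
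In particular, cochains extend from $Y^0$ to $Y$ and from $Z^0$ to $Z$.

Call a cochain **relative** if its pullback to $Y^0$, or $Z^0$, is zero. A **slice** is a submanifold $\{y\}\times G_0$ of $Y_2$ or $Z_2$. A 3-cochain has **slice period** $\lambda$ if its 1-form component in simplicial degree 2 is closed on every slice, with period homomorphism $\lambda$.

**Lemma 6.** *Parts 1 and 2 hold on both $Y$ and $Z$.*

1. *A relative 2-cocycle is zero. A relative 3-cocycle with slice period $0$ is the differential of a relative 2-cochain.*
2. *If a 2-cochain $\sigma$ has period $\lambda$, then $D\sigma$ has slice period $-\lambda$.*
3. *There is a relative cocycle $u\in C^3(Y;L)$ with slice period $\ell$.*

*Proof.* 1. Relative cochains vanish in simplicial degrees $0$ and $1$. By (5), a relative locally constant function is zero. This proves the first statement.

A relative 3-cocycle consists of a closed 1-form $\eta$ in degree 2 and a function in degree 3. If its slice period is zero, then all periods of $\eta$ vanish, by (5). So $\eta=dw$ for a relative function $w$. Subtracting $Dw$ leaves a relative locally constant function, which is zero.

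2. Let $a$ be the 1-form component of $\sigma$. On a slice, the edges $01$ and $12$ are fixed, and the edge $02$ is $g^{-1}x_{01}x_{12}$ on $Z$, or $\rho(g)^{-1}h_{01}h_{12}$ on $Y$. Up to an exact form, $D\sigma$ restricts there to $-\delta a=d_1^*a$. Its period is $-\lambda$.

3. Choose a closed form $\mu\in\Omega^1(G_0;L)$ with periods $\ell$, and put $\eta=g_{012}^*\mu$. Along any loop in $Y_3$, equation (4) gives
$$[g_{012}]+[g_{023}]=b_{01}[g_{123}]+[g_{013}]\quad\text{in }\pi_1G. \tag{6}$$
Here a loop in $H$ contributes nothing, since $H$ fixes $1$ and $G_0$ is connected. Thus the relative closed form $\delta\eta$ has zero periods, and $\delta\eta=dw$ for a relative function $w$ on $Y_3$. The function $\delta w$ is relative and locally constant, hence zero. Take $u=\eta+w$. ∎

### Definition of $\mathbf{dd}$ and $\mathbf c$

Choose $\hat\kappa\in C^2(Y;L)$ whose restriction to $NH$ lifts $\kappa_L$. Modulo $\mathfrak t$, the cocycle $u+D\hat\kappa$ is relative and has slice period $\bar\ell-\bar\ell=0$. By Lemma 6, we can change $\hat\kappa$ by a relative cochain so that
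$$\omega=u+D\hat\kappa$$
takes values in $\mathfrak t$. Define $\mathbf{dd}=[\omega]\in H^3(X';\mathfrak t)$.

Similarly, extend $\kappa_W$ to a cochain $\hat\kappa_W$ on $Y$. Its differential is relative with slice period $0$, so we can choose the extension to be closed. The closed extension is unique by Lemma 6. Define $\mathbf c=[\hat\kappa_W]\in H^2(X';W)$.

These classes do not depend on the cochains chosen. For two choices $(u_i,\hat\kappa_i)$, write $\hat\kappa_1-\hat\kappa_2=\tau+w$, with $\tau$ valued in $\mathfrak t$ and $w$ relative. Then
$$\omega_1-\omega_2-D\tau=u_1-u_2+Dw$$
is a relative $\mathfrak t$-valued cocycle with slice period $0$, so it is exact. If $\kappa$ changes by a coboundary, we may change $\hat\kappa$ and $\hat\kappa_W$ by coboundaries.

The nerve of $[T\to1]$ is a point in degree 1 and is $T$ in degree 2. There $\omega$ has the periods $\ell|_{\pi_1T}$, which are those of the Maurer–Cartan form. So $\mathbf{dd}$ restricts to the Maurer–Cartan class, which is the real fundamental class of $B[T\to1]=K(\pi_1T,3)$.

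The next argument extends the comparison for $S^1$-extensions in [GS, §4].

**Proposition 7.** *For every connection, $q^*[\Omega]=f^*\mathbf{dd}$ in $H^3(Z;\mathfrak t)$, and $q^*[\beta]=f^*\mathbf c$ in $H^2(Z;W)$.*

*Proof.* The cochain $\theta-\psi^*(\hat\kappa|_{NH})$ on $NE$ takes values in $\mathfrak t$. Extend it to $\tau\in C^2(Z;\mathfrak t)$. Then $f^*\hat\kappa+\tau$ extends $\theta$, so it has period $\ell$. Consider the $\mathfrak t$-valued cocycle
$$\zeta=q^*\Omega-f^*\omega-D\tau=q^*\Omega-f^*u-D(f^*\hat\kappa+\tau).$$
Its restriction to $NE$ is $\phi^*\Omega-D\theta=0$. The map $q$ is constant on slices, and $f$ identifies slices with slices. By Lemma 6, the slice period of $\zeta$ is $0-\ell+\ell=0$. Hence $\zeta$ is exact with coefficients in $\mathfrak t$.

The 1-cochain $\chi$ is also a cochain on $Z$, since $Z_p=E_p$ for $p\le1$. The cocycle $f^*\hat\kappa_W-q^*\beta-D\chi$ is relative of degree 2, so it is zero. ∎

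## 6. Proofs of Theorems A and B

**Step 1: passing from $G$ to $G_0$.** By (F4), the homotopy fibre $F$ of $X'\to X$ is connected and fits in a fibre sequence $BG_0\to BG\to F$. So $F\simeq B\pi_0G$, which is acyclic over $\mathbb R$. Hence $X'\to X$ is an isomorphism on cohomology with coefficients in any real local system on $X$. This applies to $\mathbb R$, and to $\mathfrak t$ because $G$ acts trivially on $T$. In particular, $\mathbf{dd}$ descends uniquely to $X$.

**Step 2: multiplicativity.** Let $\mathfrak B^\vee=S(W)\otimes\Lambda(\mathfrak t)\otimes I^\vee$ be the graded dual coalgebra of $\mathfrak B$, with coproduct $\Delta$. Place it in nonpositive degrees and use the Koszul sign rule. The classes $\mathbf c$ and $\mathbf{dd}$ then have total degree zero. Put
$$\mathbf e=e^{\mathbf c}e^{\mathbf{dd}}\mathbf p\in\prod_nH^n(X';(\mathfrak B^n)^*).$$
The subspaces $W$ and $\mathfrak t$ are primitive, so both exponentials satisfy $\Delta_*y=y\cup y$. The family $(p_n)$ satisfies the same identity. Indeed, this can be checked on the finite cover $BO_0$, where it says that $I\to H^*(BO_0;\mathbb R)$ is multiplicative. Thus $\Delta_*\mathbf e=\mathbf e\cup\mathbf e$, and $\Phi$ is a ring homomorphism.

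**Step 3: the universal cover.** By (F4), $\pi_1X'=\Pi$, and the universal cover $\tilde X$ of $X'$ is equivalent to $B[G_0\to H_0]$. Its homotopy groups are finitely generated. By Step 2, restricting $\mathbf e$ gives an algebra map
$$\mathfrak B\to H^*(\tilde X;\mathbb R). \tag{7}$$
We check that the free generators of $\mathfrak B$ pair perfectly with $\varpi_*\tilde X$, using the exact sequence
$$\varpi_{n-1}G\to\varpi_{n-1}H\to\varpi_n\tilde X\to\varpi_{n-2}G\to\varpi_{n-2}H\qquad(n\ge3).$$

* For $n=2$, (F4) gives $\varpi_2\tilde X=W$. The class $\mathbf c$ restricts on $BH_0$ to $[\kappa_W]$, whose periods give the quotient map $\varpi_1H\to W$.
* For $n=3$, we get $\varpi_3\tilde X=\mathfrak t$. By naturality, $B[T\to1]\to\tilde X$ is an isomorphism on $\varpi_3$. The class $\mathbf{dd}$ restricts there to the fundamental class.
* For $n\ge4$, Lemma 2 shows that $\tilde X\to BO$ identifies $\varpi_n\tilde X$ with $\varpi_nBS$. By (F1), this is dual to the space of polynomial generators of $I$ in degree $n$.

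Represent the images of the generators by cocycles in the real minimal Sullivan model $\mathcal M$ of $\tilde X$. The indecomposables of $\mathcal M$ are dual to $\varpi_*\tilde X$ [FHT, §15]. So the resulting map $(\mathfrak B,0)\to\mathcal M$ is an isomorphism on indecomposables, and hence an isomorphism. Therefore (7) is an isomorphism.

**Step 4: descent to $X'$.** This is the Leray–Hirsch argument with local coefficients. Cocycles representing the components of $\mathbf e$ define a chain map of $\mathbb R\Pi$-modules
$$C_*(\tilde X;\mathbb R)\to\bigoplus_n(\mathfrak B^n)^*[n],$$
where the $n$-th summand is in homological degree $n$ and the target has zero differential. By Step 3, this map is a quasi-isomorphism. Its source is a bounded-below complex of free modules. Applying $\operatorname{Ext}^m_{\mathbb R\Pi}(-,\mathbb R)$ gives
$$\bigoplus_{i+n=m}H^i(\Pi;\mathfrak B^n)\xrightarrow{\ \cong\ }H^m(X';\mathbb R).$$
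This map is Yoneda composition with $\mathbf e$, that is, cup product followed by contraction. So it is $\Phi$, and Theorem A is proved. ∎

Berglund and Zeman [BZ] obtain a description of similar shape in a different setting, the classifying spaces of homotopy automorphisms of finite complexes.

**Proof of Theorem B.** Connections exist by Proposition 5. By Proposition 7 and §3, the characteristic map of $E\to\Gamma'$ sends $\mathbf c$, $\mathbf{dd}$, $\mathbf p$ and $b^*x$ to $[\beta]$, $[\Omega]$, $p(E)$ and $b_E^*x$. The characteristic maps of $E\to\Gamma'$ and $E\to\Gamma$ are compatible with $X'\to X$ and $\Gamma'\to\Gamma$. So the two formulas hold after pullback to $\Gamma'$, with $\operatorname{av}$ omitted.

Each face map sends a fibre of $\Gamma'_p\to\Gamma_p$ onto a fibre, with all point preimages of equal size. Hence $\operatorname{av}$ is a cochain map, for coefficients in $\mathbb R$ or $\mathfrak t$. It is left inverse to pullback. Applying it gives both formulas. ∎

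## 7. Consequences

In this section $\mathcal G=\mathrm{AUT}(G)$.

**Corollary 8.**

1. *Let $G$ be compact, possibly disconnected, and let $E$ be any $G$-extension. Let $\operatorname{pr}=\int_G\operatorname{Ad}_g\,dg:\mathfrak g\to\mathfrak t$. For any connection form $\alpha$ on the left principal $G$-bundle $E\to\Gamma$, we have $D(\operatorname{pr}\alpha)=\phi^*\Omega_\alpha$ for a cocycle $\Omega_\alpha$, and $[\operatorname{av}\Omega_\alpha]=CC_E(\mathbf{dd})$.*
2. *Let $G$ be connected with reductive Lie algebra, and let $E$ be central. The Dixmier–Douady class of [GS] is the image of $CC_E(\mathbf{dd})$ under $\mathfrak t\subset Z(\mathfrak g)$.*

*Proof.* In part 1, put $V=\mathfrak t$. In part 2, put $V=Z(\mathfrak g)$ and take $\operatorname{pr}$ and $\alpha$ as in [GS, §4.3]. In that case $\psi$ takes values in the inner automorphisms, so all the local systems on $\Gamma$ are trivial.

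Put $a=\operatorname{pr}\alpha$. In both cases $a$ pulls back to $\operatorname{pr}(dg\,g^{-1})$ on orbits. Its period is $\lambda\ell$, where $\lambda:L\to V$ commutes with the monodromy and is the inclusion on $\mathfrak t$.

Since $\operatorname{pr}$ kills brackets, $da$ is the projected curvature of $\alpha$, and so it is basic. On a vertical vector $(\xi_1,\xi_2)$ at $(x_1,x_2)$, the form $\delta a$ takes the value
$$b_{01}\operatorname{pr}\xi_2-\operatorname{pr}(\xi_1+\psi(x_1)\xi_2)+\operatorname{pr}\xi_1=0 .$$
Hence $Da=\phi^*\Omega_\alpha$ is basic. In part 2, $[\Omega_\alpha]$ is by definition the class of [GS].

Lemma 3 applied to $\lambda\theta-a$ gives $[\Omega_\alpha]=\lambda_*[\Omega]$. Now apply Theorem B. ∎

For compact connected $G$, the restriction of $\mathbf{dd}$ to $[Z(G)\to1]$ is the universal class used in [GS]. So part 2 contains their main theorem.

**Corollary 9.** *For every compact Lie group $G$, with $\mathfrak z=\operatorname{Lie}Z(G)$, there is a ring isomorphism*
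$$H^m(B\mathrm{AUT}(G);\mathbb R)\cong\bigoplus_{i+3k=m}H^i(\operatorname{Out}G;\Lambda^k\mathfrak z^*).$$

*Proof.* An infinitesimal automorphism of $G$ is a 1-cocycle $G\to\mathfrak g$, and it is inner by averaging. So $G_0\to H_0$ is onto, with compact kernel. This gives $\mathfrak s=0$, $W=0$ and $\mathfrak t=\mathfrak z$. The kernel of $\Pi\to\operatorname{Out}G$ is finite and acts trivially on $\mathfrak z$. Apply Theorem A. ∎

The right side is the $E_2$-term of the Ginot–Xu spectral sequence. So this term is the cohomology ring itself, for centres of every dimension.

**Examples 10.**

*(i) Heisenberg groups.* Let $G$ be the $(2n+1)$-dimensional Heisenberg group with centre $S^1$. Then $\operatorname{Aut}G=\mathbb R^{2n}\rtimes Sp^{\pm}(2n,\mathbb R)$, where $Sp^\pm$ preserves the symplectic form up to sign. We have $\Pi=\mathbb Z/2$, $\dim\mathfrak t=\dim W=1$ and $\mathfrak s=\mathfrak{su}(n)$. Hence
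$$H^*(B\mathrm{AUT}(G);\mathbb R)=\big(\Lambda[x_3]\otimes\mathbb R[c_1,\dots,c_n]\big)^{\mathbb Z/2},\qquad x_3\mapsto-x_3,\quad c_k\mapsto(-1)^kc_k,$$
where $\deg c_k=2k$.

*(ii) Modular curves.* Let $G=U(N)\times U(1)$ with $N\ge2$. An automorphism of $G$ is a pair of automorphisms of the central 2-torus and of $SU(N)$ that agree on their intersection $\mu_N\times1$. Thus
$$\operatorname{Out}G=\{m\in GL_2(\mathbb Z):me_1\equiv\pm e_1\bmod N\}.$$
This group contains $\pm\Gamma_1(N)$ with index 2. The other coset acts on the open modular curve $Y_1(N)$ by $\tau\mapsto-\bar\tau$.

The central element $-1$ acts by $-1$ on $\mathfrak z^*$, so the terms with $k=1$ in Corollary 9 vanish. Also $\Lambda^2\mathfrak z^*$ is the determinant character. The positive-degree cohomology of $B\mathrm{AUT}(G)$ is therefore
$$H^1=H^1(Y_1(N);\mathbb R)^+,\qquad H^7=H^1(Y_1(N);\mathbb R)^-,$$
where the signs denote eigenspaces of the involution.

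The curve has at least two cusps. So a loop around the cusp $\infty$ is nonzero in homology, and the involution reverses it. Thus $H^7\ne0$ for all $N\ge2$. This corrects the remark in [GS, §4.2] that the cohomology is trivial whenever $\dim Z(G)<3$.

## 8. The hypothesis on components is needed

**Proposition 11.** *Let $G=\mathbb Z\times S^1$. For every local system $V$ of finite-dimensional real vector spaces, the restriction map $H^3(B\mathrm{AUT}(G);V)\to H^3(B[S^1\to1];V)$ is zero. In particular, no class $\mathbf{dd}$ exists.*

*Proof.* Let $S^1$ act on $G$ by $h\cdot(n,z)=(n,h^nz)$. The restriction factors through the simply connected space $B[G\to S^1]$, where $\rho$ is trivial. So it suffices to consider a real 3-cocycle on the nerve of $[G\to S^1]$, which is given by (4).

The 1-form component $\eta$ of this cocycle in simplicial degree 2 is closed, since $\Omega^2(S^1)=0$. Moreover $\delta\eta$ is exact. Write $g_{ijk}=(n_{ijk},z_{ijk})$. On the component $n_{012}=n$, let $x(n)$, $y(n)$, $w(n)$ be the periods of $\eta$ in the variables $h_{01}$, $h_{12}$, $z_{012}$.

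In simplicial degree 3, fix $g_{123}$, $g_{023}$ and $g_{013}$ arbitrarily. Integrating $\delta\eta$ over the circles $h_{23}$, $h_{12}$, $h_{01}$ gives, respectively,
$$
\begin{aligned}
y(n_{123})-y(n_{023})+y(n_{013})&=0,\\
x(n_{123})-x(n_{023})+y(n_{013})-y(n_{012})&=0,\\
-x(n_{023})+x(n_{013})-x(n_{012})-n_{123}\,w(n_{012})&=0,
\end{aligned}
$$
where $n_{012}=n_{123}+n_{013}-n_{023}$. The first equation gives $y=0$. The second then shows that $x$ is constant. The third gives $x=0$ when $n_{123}=0$, and then $w=0$.

The restriction to $B[S^1\to1]=K(\mathbb Z,3)$ is detected by $w(0)$, so it vanishes. ∎

This example was suggested by the classifying space for T-duality of Bunke and Schick [BuS].
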